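\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\wnabla}{\widetilde{\nabla}}
\newcommand{\II}{\mathrm{II}}

\title[A short proof of the factorization of Dirac operators]{A short proof of the factorization of Dirac operators on Riemannian submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

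\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kaad and van Suijlekom that the Dirac operator on the total space of a Riemannian submersion of closed even-dimensional spin$^c$ manifolds is, up to an explicit curvature term, the unbounded Kasparov product of a vertical Dirac operator with the Dirac operator of the base. The geometry is reduced to the symmetry of the Hessian of a function, and the unitary equivalence becomes an evaluation map. The Kasparov product is recognized by completing a square, without wrong-way functoriality.
\end{abstract}

\maketitle

\section{Introduction}

Kasparov's bivariant $K$-theory \cite{Kas80} turns integration along the fibers of a submersion into a product. For a submersion $\pi:M\to B$ of closed spin$^c$ manifolds, the wrong-way functoriality of Connes and Skandalis \cite{CS84} relates the two fundamental classes by
\begin{equation}\label{eq:shriek}
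[M]=\pi!\hot_{C(B)}[B].
\end{equation}
In the unbounded picture of Baaj and Julg \cite{BJ83} these classes are represented by Dirac operators, which also remember the metrics. Kaad and van Suijlekom \cite{KS18} refined \eqref{eq:shriek} accordingly. For a Riemannian submersion of even-dimensional manifolds they constructed a vertical Dirac operator $S$, a metric connection $\nabla$ and a unitary $V$ with
\begin{equation}\label{eq:main}
V\big(S\otimes\gamma_B+1\otimes_\nabla D_B\big)V^*=D_M-\tfrac{i}{8}\,c(\Omega),
\end{equation}
where $\Omega$ is the curvature of the horizontal distribution. They also showed that the tensor sum represents the Kasparov product of $S$ and $D_B$.

Their proof follows Bismut \cite{Bis86} and \cite[Chapter 10]{BGV92}. It computes the Levi-Civita connection of $M$ case by case from Koszul's formula and then contracts the result in the Clifford algebra. The properties of $V$, $S$ and $\nabla$ come from determinant calculations in fibration charts, the regularity and compact resolvent of $S$ are quoted, and the assertion about the product is deduced from \eqref{eq:shriek}. The theorem was later extended to proper submersions by the same authors \cite{KS20}, and to noncompact fibers by van den Dungen \cite{vdD18}. These papers verify connection and positivity conditions in place of using \eqref{eq:shriek}, by means of local elliptic estimates and a localization theory for symmetric operators.

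\medskip

In this paper we prove the theorem of \cite{KS18}, with the same hypotheses and the same operators, by a shorter route. There are three simplifications. First, the Levi-Civita connection of $M$ does not have to be computed. Its difference with the direct sum connection has one symmetry, which it inherits from the Hessian, and this symmetry evaluates the Clifford contraction in a few lines (Lemmas \ref{l:hess} and \ref{l:contract}). Second, we regard vertical spinors as intertwiners from spinors on $B$ to spinors on $M$. Then $V$ is evaluation, and \eqref{eq:main} is the Leibniz rule followed by that contraction. Third, the anticommutator of $S$ with $D_M$ commutes with the functions on $B$. It is therefore a vertical Laplacian plus a vertical first-order operator, and positivity follows by completing a square.

The ingredients are classical. The symmetry we use is that of the second fundamental form of a map \cite{ES64}, and Lemma \ref{l:hess}(2) is a form of O'Neill's formula \cite{ON66}. A related chain rule for Dirac operators appears in \cite{LS09}. Intertwiners are the usual way of splitting off a spinor factor \cite[Chapter 3]{BGV92}, and Proposition \ref{p:cycle} is the standard argument for elliptic families \cite{AS71}. Recognizing the product by connection and positivity conditions, with a vertical first-order error term in the latter, is the strategy of \cite{KS20,vdD18}. Our contribution is the shortened argument. Beyond textbook facts it uses only Kucerovsky's general criterion \cite{Kuc97}, which is stated in Section \ref{s:fact}. Remarks \ref{r:omega} and \ref{r:module} check that our objects are those of \cite{KS18}; the proof does not depend on them.

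\section{Riemannian submersions and the Hessian}

Let $\pi:M\to B$ be a surjective Riemannian submersion of closed manifolds, with fibers $F_b=\pi^{-1}(b)$. Thus $TM=T_VM\oplus T_HM$ orthogonally, where $T_VM=\ker d\pi$, and $d\pi$ identifies $T_HM$ isometrically with $\pi^*TB$. We write $P$ for the projection onto $T_VM$, and $Z_H$ for the horizontal lift of a vector field $Z$ on $B$. Vector fields are real.

We use local orthonormal frames $\{e_\lambda\}$ of $TM$ made of vertical fields $e_j$ and of the lifts $e_\alpha=(f_\alpha)_H$ of an orthonormal frame $\{f_\alpha\}$ on $B$. The index $j$ is always vertical, $\alpha,\beta$ are horizontal, and $\lambda,\mu,\nu$ are arbitrary.

The Levi-Civita connections $\nabla^M$ and $\nabla^B$ give the metric connection $\nabla^\oplus=P\nabla^MP\oplus\pi^*\nabla^B$ on $TM$.

\begin{defn}
The \emph{difference tensor}, the \emph{curvature} and the \emph{mean curvature} of $\pi$ are
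\begin{align*}
\omega(X)(Y,Z)&=\inn{\nabla^M_XY-\nabla^\oplus_XY,Z},\\
\Omega(X,Y,Z)&=-\inn{[(1-P)X,(1-P)Y],PZ},\\
k(Z)&=\textstyle\sum_j\inn{\nabla^M_{e_j}(1-P)Z,e_j}.
\end{align*}
\end{defn}

Both connections are metric, so $\omega(X)(Y,Z)$ is antisymmetric in $Y,Z$. By the definition of $\nabla^\oplus$ it vanishes when $Y$ and $Z$ are both vertical.

\begin{lma}\label{l:hess}
Let $Z$ be horizontal. Then:
\begin{enumerate}
\item $\omega(X)(Y,Z)=\omega(Y)(X,Z)$ for all $X,Y$;
\item $\omega(X)(Y,Z)=\frac12\Omega(Y,Z,X)$ for all $X$ and all horizontal $Y$;
\item $\sum_\lambda\omega(e_\lambda)(e_\lambda,Z)=-k(Z)$.
\end{enumerate}
\end{lma}

\begin{proof}
Since $\omega$ is a tensor, it suffices to prove (1) for $Z=(\grad u)_H=\grad(u\circ\pi)$ with $u\in C^\infty(B)$ real. In that case
\[
\omega(X)(Z,Y)=\Hess(u\circ\pi)(X,Y)-(\Hess u)(d\pi X,d\pi Y),
\]
which is symmetric in $X,Y$.

If $Y$ is horizontal too, then (1) and antisymmetry give
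\[
2\omega(X)(Y,Z)=\omega(X)(Y,Z)-\omega(X)(Z,Y)=\omega(Z)(Y,X)-\omega(Y)(Z,X).
\]
For horizontal $X$ the right-hand side vanishes by (1). For vertical $X$ it is $\inn{\nabla^M_ZY-\nabla^M_YZ,X}=-\inn{[Y,Z],X}$. This proves (2).

In (3) the horizontal terms vanish by (2), and the vertical terms are $-\inn{\nabla^M_{e_j}Z,e_j}$.
\end{proof}

For $h\in C^\infty(M)$ define $\rho(h)\in C^\infty(B)$ by $\rho(h)(b)=\int_{F_b}h$. All integrals are taken with respect to Riemannian densities. The density of $M$ is the product of those of the fibers and of $B$, as one sees in the frame $\{e_\lambda\}$. Hence $\int_Mh=\int_B\rho(h)$.

\begin{lma}\label{l:fiber}
For a vector field $Z$ on $B$ we have $Z\rho(h)=\rho\big(Z_Hh+k(Z_H)h\big)$.
\end{lma}

\begin{proof}
Lemma \ref{l:hess}(3) says that $\dv Z_H=(\dv Z)\circ\pi+k(Z_H)$. For any $u\in C^\infty(B)$, integration by parts on $M$ and then on $B$ gives
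\[
\int_M(u\circ\pi)\big(Z_Hh+k(Z_H)h\big)=-\int_B(Zu+u\dv Z)\,\rho(h)=\int_Bu\,Z\rho(h).\qedhere
\]
\end{proof}

\begin{rem}\label{r:omega}
In \cite{KS18} the tensor $\omega$ is defined as
\[
\II(X,Z,Y)-\II(X,Y,Z)+\tfrac12\big(\Omega(X,Z,Y)-\Omega(X,Y,Z)+\Omega(Y,Z,X)\big),
\]
and $k$ as the trace of $\II$ in its first two arguments. Since $\nabla^M$ is torsion-free, the second fundamental form used there is $\II(X,Y,Z)=\inn{\nabla^M_{PX}(1-P)Z,PY}$. So the two definitions of $k$ agree. The displayed expression is antisymmetric in $Y,Z$ and vanishes if both are vertical, so we may compare it with our $\omega$ for horizontal $Z$ only. The two then agree by definition if $X,Y$ are vertical, and by Lemma \ref{l:hess}(1),(2) if one of them is horizontal.
\end{rem}

\section{Vertical spinors and Clifford connections}

From now on $M$ and $B$ are even-dimensional and spin$^c$. Their hermitian spinor bundles $E_M$ and $E_B$ have gradings $\gamma_M$ and $\gamma_B$, and Clifford multiplication $c$ identifies each complex Clifford bundle with the endomorphism bundle of the spinors. Our convention is that $c(Y)$ is odd and self-adjoint, with $c(Y)^2=|Y|^2$. Fix any even metric Clifford connections $\nabla^{E_M}$ and $\nabla^{E_B}$. With $c_\lambda=c(e_\lambda)$, the Dirac operators are the closures of
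\[
D_M=i\sum_\lambda c_\lambda\nabla^{E_M}_{e_\lambda},\qquad
D_B=i\sum_\alpha c(f_\alpha)\nabla^{E_B}_{f_\alpha}.
\]
We write $\E_M$ for the smooth sections of $E_M$, and similarly for other bundles. Put
\[
c(\omega(X))=\sum_{\mu,\nu}\omega(X)(e_\mu,e_\nu)\,c_\mu c_\nu,\qquad
c(\Omega)=\sum_{\alpha,\beta,j}\Omega(e_\alpha,e_\beta,e_j)\,c_\alpha c_\beta c_j .
\]
Both are skew-adjoint; the first is even and the second is odd. In \cite{KS18} the second is denoted by $(c\otimes c)(1\otimes\sharp)(\Omega)$.

The Clifford relations give $[c(\omega(X)),c(Y)]=-4c(\nabla^M_XY-\nabla^\oplus_XY)$. Hence $\wnabla_X=\nabla^{E_M}_X+\frac14c(\omega(X))$ is an even metric connection on $E_M$ satisfying
\begin{equation}\label{eq:cliff}
[\wnabla_X,c(Y)]=c(\nabla^\oplus_XY).
\end{equation}

\begin{lma}\label{l:contract}
On $\E_M$ we have
\[
i\sum_\lambda c_\lambda\wnabla_{e_\lambda}=D_M-\tfrac i2\,c(k^\sharp)-\tfrac i8\,c(\Omega).
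\]
\end{lma}

\begin{proof}
The left-hand side is $D_M+\frac i4\sum_{\mu,\nu}t_{\mu\nu}$, where
\[
t_{\mu\nu}=\sum_\lambda\omega(e_\lambda)(e_\mu,e_\nu)\,c_\lambda c_\mu c_\nu .
\]
We have $t_{\mu\nu}=t_{\nu\mu}$, and $t_{\mu\nu}=0$ if both indices are vertical. Therefore
\[
\sum_{\mu,\nu}t_{\mu\nu}=2\sum_{\mu,\beta}t_{\mu\beta}-\sum_{\alpha,\beta}t_{\alpha\beta}.
\]
The Clifford contraction of a symmetric form is its trace, so Lemma \ref{l:hess}(1),(3) gives $\sum_\mu t_{\mu\beta}=-k(e_\beta)c_\beta$. Lemma \ref{l:hess}(2) gives $\sum_{\alpha,\beta}t_{\alpha\beta}=\frac12c(\Omega)$. The total is $-2c(k^\sharp)-\frac12c(\Omega)$.
\end{proof}

Let $E_H=\pi^*E_B$, with the pulled back grading $\gamma_H$, connection $\nabla^{E_H}$ and Clifford action $c_H$ of $T_HM$.

\begin{defn}
The \emph{vertical spinor bundle} is
\[
E_V=\{\xi\in\Hom(E_H,E_M):\ c(Y)\xi=\xi c_H(Y)\text{ for all horizontal }Y\}.
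\]
Its grading and its Clifford action by vertical vectors $Y$ are
\[
\gamma_V\xi=\gamma_M\,\xi\,\gamma_H,\qquad c_V(Y)\xi=c(Y)\,\xi\,\gamma_H .
\]
\end{defn}

At each point $\Cl(T_HM)\cong\End(E_H)$ is a full matrix algebra, so $E_M$ is a direct sum of copies of $E_H$. It follows that $E_V$ has constant rank and is a smooth bundle. By Schur's lemma $\inn{\xi,\eta}:=\xi^*\eta$ is a scalar for $\xi,\eta\in E_V$, and evaluation
\begin{equation}\label{eq:ev}
E_V\otimes E_H\to E_M,\qquad \xi\otimes r\mapsto\xi r,
\end{equation}
is an even unitary bundle isomorphism. This inner product is the normalized Hilbert--Schmidt product, so $c_V(Y)$ is self-adjoint. It is also odd, with square $|Y|^2$.

\begin{prop}\label{p:conn}
The Leibniz rule
\begin{equation}\label{eq:leibniz}
\wnabla_X(\xi r)=(\nabla^{E_V}_X\xi)\,r+\xi\,\nabla^{E_H}_Xr,\qquad \xi\in\E_V,\ r\in\E_H,
\end{equation}
defines an even metric connection on $E_V$, with $[\nabla^{E_V}_X,c_V(Y)]=c_V(P\nabla^M_XY)$ for vertical $Y$.
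\end{prop}

\begin{proof}
The rule defines the induced connection on $\Hom(E_H,E_M)$, which is even and metric. For horizontal $Y$ we have \eqref{eq:cliff} as well as $[\nabla^{E_H}_X,c_H(Y)]=c_H(\nabla^\oplus_XY)$. Differentiating $c(Y)\xi=\xi c_H(Y)$ thus shows that the connection preserves $E_V$. The last assertion is \eqref{eq:cliff} for vertical $Y$, since $\gamma_H$ is parallel.
\end{proof}

\begin{rem}\label{r:module}
The vertical spinor module of \cite{KS18} is $\E_H^*\otimes_{\Cl(T_HM)}\E_M$. By \eqref{eq:ev}, the map $\phi\otimes\xi r\mapsto\phi(r)\xi$ identifies it with our $\E_V$, together with its hermitian form, grading and Clifford action. The connection there is $\phi\otimes s\mapsto\nabla\phi\otimes s+\phi\otimes\wnabla s$, which becomes $\nabla^{E_V}$ by \eqref{eq:leibniz}. The unitary there sends $(\phi\otimes\xi r)\otimes r'$ to $\phi(r)\,\xi(r'\circ\pi)$, so it is the map $V$ defined below.
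\end{rem}

\section{Factorization of the Dirac operator in $KK$-theory}\label{s:fact}

Let $\X$ be the completion of $\E_V$ for the $C(B)$-valued inner product $\rho(\inn{\xi,\eta})$. It is a graded Hilbert $C(B)$-module on which $C(M)$ acts by multiplication. By \eqref{eq:ev} the map
\[
V:\E_V\otimes_{C^\infty(B)}\E_B\to\E_M,\qquad V(\xi\otimes r)=\xi\,(r\circ\pi),
\]
is bijective, and it is isometric because $\int_M=\int_B\circ\,\rho$. So it extends to an even unitary $V:\X\hot_{C(B)}L^2(E_B)\to L^2(E_M)$ that intertwines the actions of $C(M)$.

For $\xi\in\E_V$ and a vector field $Z$ on $B$ put
\[
S_0\xi=i\sum_jc_V(e_j)\nabla^{E_V}_{e_j}\xi,\qquad
\nabla_Z\xi=\nabla^{E_V}_{Z_H}\xi+\tfrac12k(Z_H)\xi .
\]
Then $\nabla$ is a connection on the $C^\infty(B)$-module $\E_V$. It is metric, by Proposition \ref{p:conn} and Lemma \ref{l:fiber} applied to $h=\inn{\xi,\eta}$.

We shall use the following standard facts on a closed manifold \cite[Chapters II and III]{LM89}. The Dirac operator of a metric Clifford connection is symmetric and elliptic. A symmetric elliptic first-order operator $A$ has self-adjoint closure with domain the Sobolev space $H^1$, so that $A\pm i:H^1\to L^2$ are isomorphisms. The inclusion $H^1\to L^2$ is compact.

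The connection $P\nabla^MP$ restricts to the Levi-Civita connection of each fiber. By Proposition \ref{p:conn}, $S_0$ therefore restricts to a Dirac operator $S_b$ on $F_b$. In particular $S_0$ is symmetric on $\X$. Let $S$ be its closure.

\begin{prop}\label{p:cycle}
The triple $(C^\infty(M),\X,S)$ is an even unbounded Kasparov module from $C(M)$ to $C(B)$.
\end{prop}

\begin{proof}
The operator $S$ is odd, and $[S_0,f]=ic_V(P\grad f)$ is bounded for real $f\in C^\infty(M)$. We will construct compact right inverses of $S\pm i$. Then $S\pm i$ are surjective, so $S$ is self-adjoint and regular \cite[Lemma 9.8]{Lan95}, and the right inverses are its resolvents.

Let $U\subset B$ be a ball over which $M$ is a product $U\times F$; such balls cover $B$ by Ehresmann's theorem. Parallel transport along the rays of $U$ identifies $E_V$ unitarily with the pullback of a bundle $E\to F$. Multiply sections by the square root of the ratio of the density of $F_b$ to a fixed density on $F$. Over $U$, elements of $\X$ now become continuous functions with values in $L^2=L^2(F,E)$, and the $S_b$ become operators on $F$ with coefficients smooth on $U\times F$. Hence $S_b\pm i:H^1\to L^2$ is norm-continuous in $b$, and so is its inverse $R_\pm(b)$.

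For $\chi\in C_c^\infty(U)$ it follows that $\chi R_\pm\in C_c(U,\mathcal K(L^2))$, so $\chi R_\pm$ is a compact operator on $\X$. Its range lies in $C_c(U,H^1)$. This space is contained in $\Dom S$, because its elements are uniform $H^1$-limits of smooth sections supported over a fixed compact subset of $U$. Thus $(S\pm i)\chi R_\pm=\chi$. Summing over a finite partition of unity on $B$ gives the right inverses.
\end{proof}

The \emph{tensor sum} $S\times_\nabla D_B$ is the closure of the operator $S\otimes\gamma_B+1\otimes_\nabla D_B$ on $\E_V\otimes_{C^\infty(B)}\E_B$, where
\begin{equation}\label{eq:lift}
(1\otimes_\nabla D_B)(\xi\otimes r)=\xi\otimes D_Br+i\sum_\alpha\nabla_{f_\alpha}\xi\otimes c(f_\alpha)r .
\end{equation}

\begin{thm}\label{t:identity}
The tensor sum is self-adjoint, and
\[
V(S\times_\nabla D_B)V^*=D_M-\tfrac i8\,c(\Omega).
\]
\end{thm}

\begin{proof}
Let $\psi=V(\xi\otimes r)$ with $\xi\in\E_V$ and $r\in\E_B$. The section $r\circ\pi$ is parallel along the fibers, and $\xi$ intertwines horizontal Clifford multiplication. So the Leibniz rule \eqref{eq:leibniz} gives
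\begin{align}
V(S\otimes\gamma_B)(\xi\otimes r)&=i\sum_jc_j\wnabla_{e_j}\psi,\label{eq:vert}\\
V(1\otimes_\nabla D_B)(\xi\otimes r)&=i\sum_\alpha c_\alpha\wnabla_{e_\alpha}\psi+\tfrac i2\,c(k^\sharp)\psi.\nonumber
\end{align}
By Lemma \ref{l:contract} the sum is $(D_M-\frac i8c(\Omega))\psi$. This symmetric elliptic operator is essentially self-adjoint on $\E_M=V(\E_V\otimes_{C^\infty(B)}\E_B)$, so the result follows by taking closures.
\end{proof}

It remains to identify the Kasparov product. Kucerovsky's criterion \cite[Theorem 13]{Kuc97}, in the form of \cite[Theorem 2.5]{vdD20}, applies to arbitrary unbounded Kasparov modules. In our notation it reads as follows. Let $D$ define an even spectral triple for $C^\infty(M)$ on $\X\hot_{C(B)}L^2(E_B)$, and write $T_\xi r=\xi\otimes r$ and $\widehat S=S\otimes\gamma_B$. Then $D$ represents $[S]\hot_{C(B)}[D_B]$ provided that:
\begin{enumerate}
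\item[(a)] for all $\xi$ in the dense subspace $\E_V$, the operator $T_\xi$ maps $\Dom D_B$ into $\Dom D$, and $DT_\xi-T_\xi D_B$ is bounded;
\item[(b)] $\Dom D\subset\Dom\widehat S$;
\item[(c)] there is a constant $K$ with $\inn{\widehat S\psi,D\psi}+\inn{D\psi,\widehat S\psi}\geq-K\|\psi\|^2$ for all $\psi\in\Dom D$.
\end{enumerate}
The usual formulation has $S\otimes1$ and graded commutators. One passes between the two by the even unitary $\xi\otimes r\mapsto(-1)^{\deg\xi\deg r}\xi\otimes r$, which commutes with $C(M)$. The companion of (a) for $T_\xi^*$ follows from (a) by taking adjoints.

We can now prove the main theorem of \cite{KS18}.

\begin{thm}\label{t:main}
Let $\pi:M\to B$ be a Riemannian submersion of closed even-dimensional spin$^c$ manifolds. Then, up to the curvature term $-\frac i8c(\Omega)$, the spectral triple $(C^\infty(M),L^2(E_M),D_M)$ is the unbounded Kasparov product of $(C^\infty(M),\X,S)$ with $(C^\infty(B),L^2(E_B),D_B)$. That is, \eqref{eq:main} holds, and
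\[
[D_M]=[S\times_\nabla D_B]=[S]\hot_{C(B)}[D_B]\qquad\text{in }KK_0(C(M),\mathbb C).
\]
\end{thm}

\begin{proof}
Equation \eqref{eq:main} is Theorem \ref{t:identity}. Identify the two Hilbert spaces by $V$, and let $D$ be either $D_M$ or $S\times_\nabla D_B=D_M-\frac i8c(\Omega)$. In both cases $D$ defines an even spectral triple with domain $H^1$ and core $\E_M$. We check (a)--(c).

(a) By \eqref{eq:lift} and Theorem \ref{t:identity}, for $r\in\E_B$ the section $(DT_\xi-T_\xi D_B)r$ is a fixed smooth bundle map $E_H\to E_M$ applied to $r\circ\pi$. Its $L^2$-norm is at most a constant times $\|r\|$, since the fibers have bounded volume. As $\E_B$ is a core for $D_B$ and $D$ is closed, (a) follows.

(b) The self-adjoint operator $\widehat S$ acts on $\E_M$ as the first-order differential operator \eqref{eq:vert}. Its domain therefore contains $H^1$.

(c) Let $\nabla^v:\E_M\to\Gamma(T_V^*M\otimes E_M)$ be the restriction of $\wnabla$ to vertical directions, and consider on $\E_M$ the differential operator
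\[
Q=\widehat SD+D\widehat S-2(\nabla^v)^*\nabla^v .
\]
Its second-order terms cancel because $c_jc_\lambda+c_\lambda c_j=2\delta_{j\lambda}$, so $Q=\sum_\lambda A_\lambda\wnabla_{e_\lambda}+A_0$ locally. Let $u\in C^\infty(B)$ be real. Multiplication by $u\circ\pi$ commutes with $\widehat S$ and $\nabla^v$, hence also with $(\nabla^v)^*$. Moreover $[D,u\circ\pi]=1\otimes ic(\grad u)$ anticommutes with $\widehat S=S\otimes\gamma_B$. Thus $[Q,u\circ\pi]=0$ for all $u$, which means that every horizontal coefficient $A_\alpha$ vanishes. Since $M$ is compact, we get $\|Q\psi\|\leq C(\|\nabla^v\psi\|+\|\psi\|)$ for some $C$. So for $\psi\in\E_M$,
\begin{align*}
\inn{\widehat S\psi,D\psi}+\inn{D\psi,\widehat S\psi}
&=2\|\nabla^v\psi\|^2+\inn{\psi,Q\psi}\\
&\geq2\|\nabla^v\psi\|^2-C\|\psi\|\,\|\nabla^v\psi\|-C\|\psi\|^2\\
&\geq-\big(C+\tfrac18C^2\big)\|\psi\|^2 .
\end{align*}
The inequality extends to $H^1$ by continuity.
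\end{proof}

\begin{rem}
As observed in \cite{KS18}, the bounded transform of $S$ is a family of pseudodifferential operators of the kind that represents $\pi!$ in \cite[Proposition 2.9]{CS84}. With this identification, \eqref{eq:shriek} becomes a consequence of Theorem \ref{t:main}.
\end{rem}

\begin{rem}
The curvature obstructs an exact factorization in the following precise sense. If $S_0$ is replaced by another $C^\infty(B)$-linear operator on $\E_V$ and $\nabla$ by another connection, then the tensor sum changes, locally over $B$, by an operator of the form $N\otimes\gamma_B+\sum_\alpha N_\alpha\otimes c(f_\alpha)$. On the other hand,
\[
V^*c(\Omega)V=\sum_{\alpha,\beta,j}\Omega(e_\alpha,e_\beta,e_j)\,c_V(e_j)\otimes c(f_\alpha)c(f_\beta)\gamma_B .
\]
The endomorphisms $\gamma_B$, $c(f_\alpha)$ and $c(f_\alpha)c(f_\beta)\gamma_B$ with $\alpha<\beta$ are linearly independent at every point. So no such replacement turns the tensor sum into $V^*D_MV$ unless $\Omega=0$, that is, unless $T_HM$ is integrable.
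\end{rem}

\end{document}
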